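\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

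\title[Cram\'er's theorem for CBI-time-changed L\'evy processes]{Cram\'er's theorem for CBI-time-changed L\'evy processes and affine stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove long-time large deviation principles for affine stochastic volatility processes without any steepness assumption. We first show that, for infinitely divisible laws, the conclusion of the G\"artner--Ellis theorem is equivalent to a divergence condition on truncated L\'evy measures. We then derive this condition from the branching property. This gives Cram\'er's theorem, with no condition on exponential moments, for every critical or subcritical CBI-time-changed L\'evy process with non-zero immigration. It also gives the large deviations and the entire large-maturity implied volatility smile of single-asset affine models with any number of factors and general jumps. For several assets the principle holds under a weak regularity condition on the jump tails, and we show by an example that it can fail otherwise.
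\end{abstract}

\maketitle

\section{Introduction}

Continuous-state branching processes with immigration (CBI processes), which go back to \cite{KW71}, are the non-negative components of the affine processes of \cite{DFS03}. Running a L\'evy process on the integral of a CBI process $X$ gives the CBI-time-changed L\'evy processes (CBITCL) $(X,Z)$ of Fontana, Gnoatto and Szulda \cite{FGS23}. With several clocks, the same construction gives the multi-factor affine stochastic volatility models.

The long-term behavior of these processes is described in \cite{KR11,FGS23} through the limit
\[
h(u)=\lim_{t\to+\infty}\frac1t\log\EE\bigl[e^{u\cdot Z_t}\bigr].
\]
One would like to deduce from $h$ the decay of the probabilities $\PP(Z_t\approx tz)$ and the prices of long-dated options. For a L\'evy process, Cram\'er's theorem does this unconditionally. For affine processes the standard tool is the G\"artner--Ellis theorem, which requires $h$ to be steep at the boundary of its domain. Steepness fails for the stable and tempered stable models that motivate \cite{FGS23}, on open sets of parameters. It also fails for the Heston model when the correlation is large compared with the mean reversion.

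In this paper we remove the steepness assumption. Our results are the following:
\begin{itemize}
\item For an arbitrary family of infinitely divisible laws on $\R^n$, we give a necessary and sufficient condition for the conclusion of the G\"artner--Ellis theorem (Theorem \ref{thm:id}). In particular, steepness can be replaced by the absence of an analytic continuation of $h$ (Corollary \ref{cor:singular}).
\item We verify this condition for affine stochastic volatility processes on $\R^m_+\times\R^n$ (Theorem \ref{thm:main}). Common jumps, heavy tails and supercritical factors are allowed. For the processes of \cite{FGS23} we obtain a full analogue of Cram\'er's theorem (Corollary \ref{cor:cramer}). For these processes, and for single-asset martingale models, the rate function is the value of an explicit finite-dimensional convex program.
\item We compute the large-maturity smile of every single-asset martingale model whose factors are fed by immigration and can die out in its absence (Theorem \ref{thm:smile}). The formula holds at all rescaled strikes, with at most two exceptions.
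\item We construct a two-asset martingale model, with mean-reverting factors and exponential moments, for which no large deviation principle holds (Proposition \ref{prop:counter}). The tail condition that we impose in the multi-asset case therefore cannot be dropped.
\end{itemize}

The closest earlier work is that of Jacquier, Keller-Ressel and Mijatovi\'c \cite{JKM13}, which extends the result of \cite{FJ11} on the Heston model to one-factor affine models with jumps. Their formula for the limiting smile holds near the money, and at all strikes under assumptions that make $h$ steep. Non-steep cases are studied in \cite{JM14} for continuous one-factor models, where the transform is explicit. For further affine models with jumps we refer to \cite{ZBGG15,YLLL20}, and for exponential moments of multi-factor affine diffusions to \cite{GK10,JKX12}. Our proof of Theorem \ref{thm:id} uses two known ideas: the truncation in the classical proof of Cram\'er's theorem, and the time-dependent change of measure of \cite{DZ95,BD97}. To our knowledge, the criterion itself and its derivation from the branching property are new. Matrix-valued and Volterra models are not considered here.

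{\bf Structure of the paper.}
Section \ref{sec:def} introduces multi-factor CBITCL processes and identifies $h$. Section \ref{sec:id} deals with general infinitely divisible laws. Section \ref{sec:ldp} contains the large deviation principle for CBITCL processes. Section \ref{sec:ex} presents the limiting smile, some examples and the counterexample.

{\bf Notation.}
Vectors are ordered componentwise, $(e_i)$ is the canonical basis, and $z^\pm:=\max(\pm z,0)$. The letters $c,C$ denote positive constants that may change from line to line. We say that $Z_t/t$ satisfies the \emph{weak large deviation principle} (weak LDP) with lower semicontinuous rate function $I$ if
\[
\liminf_{t\to+\infty}\frac1t\log\PP(Z_t/t\in G)\geq-\inf_GI,
\qquad
\limsup_{t\to+\infty}\frac1t\log\PP(Z_t/t\in F)\leq-\inf_FI,
\]
for all open $G$ and compact $F$. If the second bound holds for all closed $F$, we speak of the \emph{full LDP} (see \cite{DZ98}).

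\section{Definition and basic properties}\label{sec:def}

In this section, we define the processes under study and compute their limiting cumulant generating function. Let $L^i=(M^i,N^i)$, $i=0,\dots,m$, be independent L\'evy processes in $\R^m\times\R^n$ such that:
\begin{itemize}
\item[(i)] the $j$-th component $M^{i,j}$ of $M^i$ is non-decreasing whenever $j\neq i$;
\item[(ii)] for $i\geq1$, the process $M^{i,i}$ has no negative jumps and $\EE[|M^i_1|]<+\infty$.
\end{itemize}
We denote by $\Pi_i$ the L\'evy measure of $L^i$ and by $\Lambda_i(v,u):=\log\EE[e^{v\cdot M^i_1+u\cdot N^i_1}]$ its exponent. For real arguments, $\Lambda_i$ takes values in $(-\infty,+\infty]$.

\begin{defn}
A \emph{multi-factor CBITCL process} started at $x\in\R^m_+$ is the solution $(X,Z)$, with values in $\R^m_+\times\R^n$, to
\begin{equation}\label{eq:def}
(X_t,Z_t)=(x,0)+L^0_t+\sum_{i=1}^mL^i_{Y^i_t},\qquad Y^i_t:=\int_0^tX^i_s\,\ud s .
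\end{equation}
Its law is denoted by $\PP_x$. We write $\QQ_x$ for the law, and for the expectation, obtained when $L^0$ is replaced by zero.
\end{defn}

The processes of \cite{FGS23} correspond to $m=n=1$ and $N^0=0$. In general, \eqref{eq:def} is well posed and, up to the moment condition in (ii), it represents all conservative affine processes on $\R^m_+\times\R^n$ whose characteristics do not depend on $Z$ (see \cite{Kal06,CPU17}). The differential characteristics of $(X,Z)$ are the triplet of $L^0$ plus the sum of the triplets of the $L^i$ weighted by $X^i_{t-}$. For $\mathrm{Re}\,v\leq0$ and $u\in\im\R^n$,
\begin{equation}\label{eq:transform}
\EE_x\bigl[e^{v\cdot X_t+u\cdot Z_t}\bigr]=\exp\Bigl(x\cdot\psi(t,v,u)+\int_0^t\Lambda_0\bigl(\psi(s,v,u),u\bigr)\ud s\Bigr),
\end{equation}
where $\partial_t\psi_i=\Lambda_i(\psi,u)$ and $\psi(0,v,u)=v$, see \cite[Theorem 2.7]{DFS03}.

For $j\neq i$, we write $i\to j$ if $M^{i,j}$ is not identically zero. We say that $j$ is \emph{reachable} from $i$ if $j=i$ or a chain of arrows leads from $i$ to $j$. Mutual reachability partitions $\{0,\dots,m\}$ into classes, one of which is $\{0\}$. A class $\cC\neq\{0\}$ is \emph{self-exciting} if $M^{k,l}$ is not deterministic for some $k,l\in\cC$, possibly equal. All other classes, and their elements, are called \emph{passive}. For instance, a square-root factor is self-exciting, while an Ornstein--Uhlenbeck factor driven by $L^0$ is passive.

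Let $A_{kl}:=\EE[M^{k,l}_1]$ for $k,l\geq1$. Then $\QQ_{e_k}[X^l_s]=(e^{sA})_{kl}$, and for $s>0$ this is positive exactly when $l$ is reachable from $k$. We call $X$ \emph{subcritical} if all eigenvalues of $A$ have negative real part. Finally, let $E:=\{|Y_\infty|<+\infty\}$. Under $\QQ_x$, equation \eqref{eq:def} shows that $(X_t,Z_t)$ converges on $E$, necessarily to a limit of the form $(0,Z_\infty)$.

\begin{ass}\label{ass}
\begin{itemize}
\item[(i)] Every $j\in\{1,\dots,m\}$ is reachable from $0$.
\item[(ii)] For every $x$, we have $\QQ_x(E)>0$, and $|Z_t|\to+\infty$ holds $\QQ_x$-a.s.\ outside $E$.
\end{itemize}
\end{ass}

Part (i) says that each factor is fed by the immigration, directly or not. Part (ii) holds whenever $X$ is subcritical, since then $\QQ_x(E)=1$. It also allows for critical and supercritical factors.

\subsection{Infinite divisibility}

Let $\eta$ be an infinitely divisible law with triplet $(b,a,\nu)$, relative to the truncation function $w\ind_{\{|w|\leq1\}}$. We denote by $\kappa_\eta(u):=\log\int e^{u\cdot w}\eta(\ud w)$ its cumulant generating function, and set
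\[
\|\eta\|:=|b|+\tr a+\int(1\wedge|w|^2)\,\nu(\ud w),
\qquad
T_u(\nu,R):=\int_{\{1<|w|\leq R\}}e^{u\cdot w}\nu(\ud w),
\]
for $R\in[1,+\infty]$. We also write $T_u(\eta,R)$ for $T_u(\nu,R)$. The L\'evy--Khintchine formula holds for real $u$ (see \cite[Theorem 25.17]{Sat99}). It gives, locally uniformly in $u$,
\begin{equation}\label{eq:kT}
\kappa_\eta(u)=T_u(\eta,\infty)+O(\|\eta\|),
\end{equation}
where both sides may be infinite.

\begin{lem}\label{lem:bound}
If $|\kappa_\eta|\leq H$ on the closed ball with center $u_0$ and radius $r>0$, then
\[
\|\eta\|+|\nabla\kappa_\eta(u_0)|+\tr\nabla^2\kappa_\eta(u_0)\leq CH,
\]
where $C$ depends only on $u_0$, $r$ and the dimension.
\end{lem}
\begin{proof}
Convexity gives $|\nabla\kappa_\eta(u_0)|\leq2H/r$. For $|y|\leq r$, the inequality $2(\cosh s-1)\geq s^2$ yields
\[
4H\geq\kappa_\eta(u_0+y)+\kappa_\eta(u_0-y)-2\kappa_\eta(u_0)\geq y\cdot ay+\int(y\cdot w)^2e^{u_0\cdot w}\nu(\ud w).
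\]
This bounds $\tr\nabla^2\kappa_\eta(u_0)=\tr a+\int|w|^2e^{u_0\cdot w}\nu(\ud w)$. In the L\'evy--Khintchine formula for $\nabla\kappa_\eta(u_0)$, every term other than $b$ is now $O(H)$, so that $b=O(H)$. In the formula for $\kappa_\eta(u_0)$, the only remaining term is $-\nu(|w|>1)$, which is therefore $O(H)$ as well.
\end{proof}

By \eqref{eq:transform}, the law of $(X_t,Z_t)$ is infinitely divisible under $\PP_x$ and under $\QQ_x$. Under $\QQ_x$, these laws form a convolution semigroup in $x$. For a finite measure $\lambda$ on $\R^m_+\times\R^n$, let
\[
\lambda\QQ_s:=\int\QQ_x(z+Z_s\in\cdot\,)\,\lambda(\ud x,\ud z).
\]
The map $\lambda\mapsto\lambda\QQ_s$ respects convolutions and hence preserves infinite divisibility. We define
\[
\eta^0_s:=\Law(L^0_1)\QQ_s,\qquad\eta^i_s:=\QQ_{e_i}(Z_s\in\cdot\,)\quad\text{for }i\geq1.
\]
Let $\cV_i(s,\cdot)$ and $\nu^i_s$ be the cumulant generating function and the L\'evy measure of $\eta^i_s$, and let $\cV:=(\cV_1,\dots,\cV_m)$. When $\cV(s,u)$ is finite, $\cV_0(s,u)=\Lambda_0(\cV(s,u),u)$.

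The laws $\lambda\QQ_s$ are weakly continuous in $s$, so their triplets are measurable and locally bounded in $s$. If a characteristic exponent is a mixture of such exponents with non-negative weights, then the same relation holds for the triplets, by uniqueness. It also holds for the real cumulant generating functions, by Tonelli's theorem. Let $\kappa_t$ and $\nu_t$ be the cumulant generating function and the L\'evy measure of $Z_t$ under $\PP_x$. With the convention $0\cdot\infty=0$, formula \eqref{eq:transform} thus gives
\begin{equation}\label{eq:mix}
\kappa_t(u)=x\cdot\cV(t,u)+\int_0^t\cV_0(s,u)\,\ud s,
\qquad
\nu_t=\sum_{i=1}^mx_i\nu^i_t+\int_0^t\nu^0_s\,\ud s.
\end{equation}

\subsection{The limiting cumulant generating function}

We introduce the convex sets
\[
\cD_i:=\Bigl\{u\in\R^n:\sup_{s\geq0}\cV_i(s,u)<+\infty\Bigr\},\qquad\cD:=\bigcap_{i=0}^m\cD_i,
\]
which contain the origin, and denote their interiors by $U_i$ and $U$. We also define
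\begin{align}
\mathcal{S}(u)&:=\bigl\{v\in\R^m:\Lambda_i(v,u)\leq0\text{ for }i=1,\dots,m\bigr\},\notag\\
h(u)&:=\inf_{v\in\mathcal{S}(u)}\Lambda_0(v,u),
\qquad
I(z):=\sup_{u\in\cD}\bigl(u\cdot z-h(u)\bigr).\label{eq:rate}
\end{align}
The function $h$ is convex, because the exponents $\Lambda_i$ are jointly convex.

\begin{lem}\label{lem:super}
The process $G:=\exp(v\cdot X+u\cdot Z)$ is a $\QQ_x$-supermartingale for every $x$ if and only if $v\in\mathcal{S}(u)$. If it is a martingale for every $x$, then $\Lambda_i(v,u)=0$ for all $i\geq1$.
\end{lem}
\begin{proof}
By the form of the characteristics and \cite[Proposition II.8.26]{JS03}, $G$ is a special semimartingale for every $x$ if and only if $\Lambda_i(v,u)<+\infty$ for all $i\geq1$. In that case, its predictable part is $\int_0^\cdot G_s\sum_{i\geq1}\Lambda_i(v,u)X^i_s\,\ud s$. Sufficiency follows because $G\geq0$. The other claims follow by taking $x=e_i$.
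\end{proof}

\begin{prop}\label{prop:limit}
Suppose that Assumption \ref{ass}-(ii) holds and $U\neq\emptyset$. For every $u\in U$, the set $\mathcal{S}(u)$ has a least element $\xi(u)$, and
\[
\lim_{s\to+\infty}\cV(s,u)=\xi(u),\qquad
\lim_{t\to+\infty}\frac{\kappa_t(u)}{t}=\Lambda_0\bigl(\xi(u),u\bigr)=h(u)\in\R.
\]
Moreover, for $j\geq1$, we have $\sup_s\|\eta^j_s\|<+\infty$, and $\cV_j(\cdot,u)$ is continuous for every $u\in U_j$.
\end{prop}
\begin{proof}
If the Laplace transforms of a family of laws $\eta$ are uniformly bounded near $u$, then $\int_{\{|w|>R\}}e^{u\cdot w}\eta(\ud w)\leq Ce^{-cR}$ over the family. Vague convergence within the family therefore implies convergence of the transforms at $u$. This gives the continuity statement. For $u\in U$, together with Assumption \ref{ass}-(ii), it also gives
\[
e^{x\cdot\cV(s,u)}\longrightarrow\QQ_x\bigl[e^{u\cdot Z_\infty}\ind_E\bigr]\in(0,+\infty).
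\]
Hence $\cV(s,u)$ has a finite limit $\xi(u)$. Applied to $\eta^0_s$, the same argument yields
\begin{equation}\label{eq:hrep}
e^{\cV_0(s,u)}\longrightarrow\int\QQ_x\bigl[e^{u\cdot(z+Z_\infty)}\ind_E\bigr]\,\PP\bigl(L^0_1\in(\ud x,\ud z)\bigr)=e^{\Lambda_0(\xi(u),u)}.
\end{equation}
The limit of $\kappa_t(u)/t$ then follows from \eqref{eq:mix}.

By the Markov property, $\exp(\xi(u)\cdot X_t+u\cdot Z_t)=\QQ_x[e^{u\cdot Z_\infty}\ind_E|\cF_t]$ is a martingale, so that $\xi(u)\in\mathcal{S}(u)$ by Lemma \ref{lem:super}. If $v\in\mathcal{S}(u)$, the same lemma and Fatou's lemma give $\QQ_x[e^{u\cdot Z_\infty}\ind_E]\leq e^{v\cdot x}$, that is, $\xi(u)\leq v$. As $\Lambda_0$ is non-decreasing in $v$, we obtain $h(u)=\Lambda_0(\xi(u),u)$.

Finally, $\cV_j(\cdot,u)$ is bounded for each $u\in U$. By convexity the bound is locally uniform in $u$, and Lemma \ref{lem:bound} applies.
\end{proof}

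Since $h$ is convex, the supremum in \eqref{eq:rate} can be restricted to $U$ under the assumptions of Proposition \ref{prop:limit}. The set $\cD$ is explicit for the following class of processes.

\begin{defn}\label{def:mon}
The process $(X,Z)$ is \emph{monotone} if, for every $u\in\R^n$, at least one of the following holds:
\begin{itemize}
\item[(i)] $s\mapsto\cV(s,u)\in(-\infty,+\infty]^m$ is non-decreasing;
\item[(ii)] $0\in\mathcal{S}(u)$ and $\Lambda_0(0,u)<+\infty$.
\end{itemize}
It is a \emph{martingale model} if $n=1$ and $\EE_x[e^{Z_t}]=1$ for all $x$ and $t$.
\end{defn}

\begin{prop}\label{prop:mon}
It holds that
\begin{equation}\label{eq:domain}
\cD\supseteq\bigl\{u\in\R^n:\Lambda_0(v,u)<+\infty\text{ for some }v\in\mathcal{S}(u)\cap\R^m_+\bigr\},
\end{equation}
with equality if $(X,Z)$ is monotone. Every martingale model is monotone and satisfies $[0,1]\subseteq\cD$. Every process with $m=1$ and $N^0=0$ is monotone.
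\end{prop}
\begin{proof}
If $v\in\mathcal{S}(u)\cap\R^m_+$, Lemma \ref{lem:super} gives $\cV(s,u)\leq v$ and hence $\cV_0(s,u)\leq\Lambda_0(v,u)$. This proves \eqref{eq:domain}. Conversely, let $(X,Z)$ be monotone and $u\in\cD$. In case (ii) of Definition \ref{def:mon}, take $v=0$. In case (i), take $v:=\lim_s\cV(s,u)\geq0$. Monotone convergence in
\begin{equation}\label{eq:markov}
e^{x\cdot\cV(t+s,u)}=\QQ_x\bigl[e^{\cV(s,u)\cdot X_t+u\cdot Z_t}\bigr]
\end{equation}
shows that $\exp(v\cdot X+u\cdot Z)$ is a martingale, so that $v\in\mathcal{S}(u)$. Moreover, $\Lambda_0(v,u)=\lim_s\cV_0(s,u)$ is finite.

In a martingale model, \eqref{eq:mix} gives $\cV(\cdot,1)=0$ and $\Lambda_0(0,1)=0$. Thus $e^Z$ is a $\QQ_x$-martingale, and $\Lambda_i(0,1)=0$ for all $i$. Case (ii) holds for $u\in[0,1]$ by convexity, and case (i) holds for $u\notin[0,1]$ by Jensen's inequality.

Let now $m=1$ and $N^0=0$. If $\Lambda_1(0,u)\leq0$, we are in case (ii). Otherwise, let $f(x,z):=e^{u\cdot z}\chi(x,z)$, where $0\leq\chi\leq1$ is smooth, compactly supported and equal to one on a large ball. The value at $(1,0)$ of the generator applied to $f$ tends to $\Lambda_1(0,u)\in(0,+\infty]$ as the ball grows. Hence, for a large enough ball, $\QQ_1[e^{u\cdot Z_s}]\geq\QQ_1[f(X_s,Z_s)]>1$ for all small $s>0$. By \eqref{eq:markov}, we are in case (i).
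\end{proof}

\begin{rem}\label{rem:ass}
(1) In a martingale model, the second half of Assumption \ref{ass}-(ii) is no restriction. Factors from which no $k$ with $N^k\neq0$ is reachable do not affect $Z$, and we may discard them. If $Y^i_\infty=+\infty$ and $i\to j$, then $Y^j_\infty=+\infty$, since otherwise \eqref{eq:def} would give $X^j_t\to+\infty$. Each non-zero $N^k$ drifts to $-\infty$, because $e^{N^k}$ is a martingale. Therefore $Z_t\to-\infty$ outside $E$.

(2) If $X$ is subcritical and all $\Lambda_i$ are finite near the origin, then $0\in U$. Indeed, let $v:=-\eps A^{-1}(1,\dots,1)^\top\geq0$. Then $\Lambda_i(v,0)=-\eps+o(\eps)$ for $i\geq1$. For small $\eps>0$, we can thus use \eqref{eq:domain} for all $u$ near zero.
\end{rem}

\section{Large deviations of infinitely divisible laws}\label{sec:id}

In this section, $(Z_t)$ is an arbitrary family of infinitely divisible random vectors in $\R^n$, indexed by an unbounded subset of $(0,+\infty)$. We denote by $\eta_t$, $\kappa_t$ and $\nu_t$ the law, the cumulant generating function and the L\'evy measure of $Z_t$.

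\begin{thm}\label{thm:id}
Let $U\subseteq\R^n$ be non-empty, open and convex. Suppose that $\kappa_t(u)/t\to h(u)\in\R$ for all $u\in U$, and let $I(z):=\sup_{u\in U}(u\cdot z-h(u))$. Then $Z_t/t$ satisfies the weak LDP with rate function $I$ if and only if
\begin{equation}\label{eq:crit}
\lim_{t\to+\infty}\frac1t\int_{\{1<|w|\leq\eps t\}}e^{u\cdot w}\,\nu_t(\ud w)=+\infty,
\qquad\text{for all }u\notin\overline U\text{ and }\eps>0.
\end{equation}
\end{thm}

\begin{proof}
Fix $u_0\in U$. By convexity, $\kappa_t/t$ converges locally uniformly on $U$, so $\|\eta_t\|=O(t)$ by Lemma \ref{lem:bound}. If the closed ball with center $u$ and radius $r\sqrt n$ lies in $U$, then \eqref{eq:kT} at the points $u\pm r\sqrt n\,e_l$ gives
\begin{equation}\label{eq:tail}
\int_{\{|w|>1\}}e^{u\cdot w+r|w|}\,\nu_t(\ud w)=O(t).
\end{equation}
For $R\geq1$, let $\eta^R_t\leq\eta_t$ be the law of $Z_t$ restricted to the event that its L\'evy--It\^o decomposition contains no jump larger than $R$. The log-Laplace transform $\kappa^R_t$ of this sub-probability measure is convex on $\R^n$ and extends to an entire function. Moreover,
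\begin{equation}\label{eq:trunc}
\kappa^R_t(u)=T_u(\nu_t,R)+O(t),\qquad
\kappa_t(u)=\kappa^R_t(u)+\int_{\{|w|>R\}}e^{u\cdot w}\nu_t(\ud w),
\end{equation}
where the error term does not depend on $R$. By \eqref{eq:tail}, $\kappa_t^{R_t}/t\to h$ on $U$ whenever $R_t\to+\infty$.

\emph{Sufficiency.} The upper bound for compact sets follows from Chernoff's inequality. For the lower bound, let $\Gamma$ be a countable dense subset of $\R^n\setminus\overline U$. By \eqref{eq:crit}, \eqref{eq:trunc} and a diagonal argument, there exist $R_t\to+\infty$ with $R_t=o(t)$ such that $g_t:=\kappa_t^{R_t}/t$ tends to $+\infty$ on $\Gamma$. On $U$ we have $g_t\to h$ locally uniformly, and so $\nabla g_t(u_0)$ is bounded.

Fix $z$ with $I(z)<+\infty$ and $\gamma>0$. Let $u_t$ be the maximizer of
\[
u\mapsto u\cdot z-g_t(u)-\frac\gamma2|u-u_0|^2,
\]
and set $\Delta_t:=u_t-u_0$ and $z_t:=\nabla g_t(u_t)=z-\gamma\Delta_t$. Monotonicity of $\nabla g_t$ gives $\gamma|\Delta_t|\leq|z-\nabla g_t(u_0)|$. Hence $u_t$, $z_t$ and $g_t(u_t)$ are bounded as $t\to+\infty$. We claim that
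\begin{equation}\label{eq:epi}
\limsup_{t\to+\infty}\bigl(u_t\cdot z-g_t(u_t)\bigr)\leq I(z).
\end{equation}
Take a subsequence along which $u_t\to\bar u$ and $g_t(u_t)\to\bar g$. For $\tau\in(0,1)$ and $u\in U$, write $\tau\bar u+(1-\tau)u=\tau u_t+(1-\tau)u_t'$, where $u'_t\to u$. By convexity, along the subsequence,
\[
\limsup g_t\bigl(\tau\bar u+(1-\tau)u\bigr)\leq\tau\bar g+(1-\tau)h(u).
\]
The open set $\tau\bar u+(1-\tau)U$ is therefore disjoint from $\Gamma$. It is thus contained in $\overline U$, and hence in $U$. Taking $u=u_0$, we get $I(z)\geq\tau(\bar u\cdot z-\bar g)+(1-\tau)(u_0\cdot z-h(u_0))$. Letting $\tau\to1$ proves \eqref{eq:epi}.

Let $D:=I(z)-u_0\cdot z+h(u_0)$. Comparing $u_t$ with $u_0$ and using \eqref{eq:epi}, we find $\limsup\frac\gamma2|\Delta_t|^2\leq D$. Since $u_t\cdot z_t\leq u_t\cdot z-\gamma\,u_0\cdot\Delta_t$, it follows that
\begin{equation}\label{eq:zt}
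\limsup_{t\to+\infty}|z_t-z|\leq\sqrt{2\gamma D},\qquad
\limsup_{t\to+\infty}\bigl(u_t\cdot z_t-g_t(u_t)\bigr)\leq I(z)+|u_0|\sqrt{2\gamma D}.
\end{equation}

The probability measure $\widetilde\eta_t(\ud y):=e^{u_t\cdot y-tg_t(u_t)}\eta_t^{R_t}(\ud y)$ has mean $tz_t$. The trace of its covariance matrix is
\[
O(t)+\int_{\{1<|w|\leq R_t\}}|w|^2e^{u_t\cdot w}\nu_t(\ud w).
\]
Choose $r>0$ such that \eqref{eq:tail} holds at $u_0$ with $2r$ in place of $r$. The region $\{\Delta_t\cdot w\leq r|w|\}$ then contributes $O(t)$ to the last integral. On the remaining region,
\[
|w|^2e^{u_t\cdot w}\leq\frac{R_t}{r(1-e^{-r})}\,(\Delta_t\cdot w)\bigl(e^{u_t\cdot w}-e^{u_0\cdot w}\bigr).
\]
The right-hand side is non-negative for every $w$, and the L\'evy--Khintchine formula gives
\[
\int_{\{|w|\leq R_t\}}(\Delta_t\cdot w)\bigl(e^{u_t\cdot w}-e^{u_0\cdot w}\bigr)\nu_t(\ud w)\leq t\,\Delta_t\cdot\bigl(z_t-\nabla g_t(u_0)\bigr)=O(t).
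\]
The covariance of $\widetilde\eta_t$ is therefore $O(tR_t)=o(t^2)$. By Chebyshev's inequality, for every $\delta>0$,
\[
\PP\bigl(|Z_t/t-z_t|<\delta\bigr)\geq(1-o(1))\exp\Bigl(-t\bigl(u_t\cdot z_t-g_t(u_t)+\delta|u_t|\bigr)\Bigr).
\]
We now use \eqref{eq:zt} and let first $\delta\to0$ and then $\gamma\to0$. This gives $\liminf t^{-1}\log\PP(Z_t/t\in G)\geq-I(z)$ for every open set $G$ containing $z$.

\emph{Necessity.} Suppose that $T_{u_1}(\nu_t,\eps t)=O(t)$ along a sequence $t\to+\infty$, for some $u_1\notin\overline U$ and $\eps>0$. We work along this sequence. Let $g_t:=\kappa_t^{\eps t}/t$, and let $U'$ be the interior of the convex hull of $U\cup\{u_1\}$. By \eqref{eq:trunc} and convexity, the functions $g_t$ are locally uniformly bounded on $U'$. Since $\mathrm{Re}\,g_t(u+\im y)\leq g_t(u)$, the holomorphic functions $e^{g_t}$ are locally uniformly bounded on $U'+\im\R^n$. They converge on $U$. By Vitali's theorem, $g_t$ converges on $U'$ to a real-analytic convex extension $\tilde h$ of $h$.

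Let $\bar u\in U'$ be the point where the segment from $u_0$ to $u_1$ meets $\partial U$, and let $p$ be a unit outer normal to $U$ at $\bar u$. Choose $r>0$ such that the closed ball with center $u_0$ and radius $r\sqrt n$ lies in $U$. Choose $\delta>0$ with $\delta|\bar u-u_0|<r\eps$, and set
\[
z:=\nabla\tilde h(\bar u)+\delta p,\qquad\varphi(u):=u\cdot z-\tilde h(u).
\]
The function $\varphi$ is concave and $\nabla\varphi(\bar u)=\delta p$. Hence $I(z)=\varphi(\bar u)$, and $\varphi(u_2)>I(z)$ for some $u_2\in U'$. For small $\tau>0$, the point $u_3:=\bar u+\tau(u_0-\bar u)$ satisfies $\varphi(u_3)+\tau r\eps>I(z)$. Moreover, \eqref{eq:tail} holds at $u_3$ with $\tau r$ in place of $r$. By \eqref{eq:trunc},
\[
\int e^{u_3\cdot y}\,(\eta_t-\eta_t^{\eps t})(\ud y)\leq e^{\kappa_t(u_3)}\int_{\{|w|>\eps t\}}e^{u_3\cdot w}\nu_t(\ud w)\leq e^{t(h(u_3)-\tau r\eps+o(1))}.
\]
We apply Chernoff's inequality to $\eta_t^{\eps t}$ at $u_2$ and to $\eta_t-\eta_t^{\eps t}$ at $u_3$. For a small enough open ball $G$ around $z$, we obtain $\limsup t^{-1}\log\PP(Z_t/t\in G)<-I(z)$ along the sequence. The lower bound therefore fails.
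\end{proof}

\begin{cor}\label{cor:singular}
In the setting of Theorem \ref{thm:id}, suppose that $h$ has no real-analytic extension to a larger open convex set. Then $Z_t/t$ satisfies the weak LDP with rate function $I$.
\end{cor}
\begin{proof}
If \eqref{eq:crit} failed, the function $\tilde h$ constructed above would be such an extension.
\end{proof}

For CBITCL processes, $h$ may well extend analytically across $\partial U$ (see Section \ref{sec:stable}). We therefore need the full strength of Theorem \ref{thm:id}.

\section{Large deviations of CBITCL processes}\label{sec:ldp}

In this section, we return to the setting of Section \ref{sec:def} and prove our main result on CBITCL processes. Its conditions (b) and (c) place no regularity requirement on the jumps of the self-exciting classes.

\begin{thm}\label{thm:main}
Let $(X,Z)$ be a multi-factor CBITCL process satisfying Assumption \ref{ass}, with $U\neq\emptyset$. Suppose that one of the following holds:
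\begin{itemize}
\item[(a)] $(X,Z)$ is monotone;
\item[(b)] $\Lambda_k$ is finite everywhere, for every passive $k$;
\item[(c)] $0\in U$ and, for every passive $k$, the exponent $\Lambda_k$ is finite near the origin and
\begin{equation}\label{eq:regular}
\lim_{R\to+\infty}\frac1R\int_{\{1<|w|\leq R\}}e^{\theta\cdot w}\,\Pi_k(\ud w)=+\infty,\qquad\text{for all }\theta\notin\overline{\{\Lambda_k<+\infty\}}.
\end{equation}
\end{itemize}
Then, under every $\PP_x$, the family $Z_t/t$ satisfies the weak LDP with the rate function $I$ of \eqref{eq:rate}. The full LDP holds if $0\in U$. It also holds if $n=1$ and $\QQ_x(E)=1$ for all $x$.
\end{thm}

By Proposition \ref{prop:mon}, the theorem applies to every martingale model satisfying Assumption \ref{ass}. In \eqref{eq:regular} the integral always diverges, and we only ask that it does so faster than linearly. For exponential, gamma and tempered stable jumps it grows exponentially.

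The proof rests on two lemmas. The first transfers truncated moments from the descendants to their ancestor. Its second inequality expresses that a random population can produce two large families at once.

\begin{lem}\label{lem:transfer}
Suppose that $\sup_s\|\eta^i_s\|<+\infty$ for $i=1,\dots,m$. Fix $u\in\R^n$, $j\in\{1,\dots,m\}$ and an infinitely divisible law $\lambda$ on $\R^m_+\times\R^n$. There exist $c,C>0$ such that, for all $s\geq0$ and $R\geq1$:
\begin{itemize}
\item[(i)] if the $j$-th marginal of $\lambda$ is not $\delta_0$, then $T_u(\lambda\QQ_s,R+C)\geq c\,T_u(\eta^j_s,R)-C$;
\item[(ii)] if it is not a Dirac mass, then $T_u(\lambda\QQ_s,2R+C)\geq c\,T_u(\eta^j_s,R)^2-C$.
\end{itemize}
\end{lem}
\begin{proof}
If the marginal is $\delta_d$ with $d>0$, then $\delta_{(de_j,0)}$ is a convolution factor of $\lambda$. The L\'evy measure of $\lambda\QQ_s$ then dominates $d\,\nu^j_s$, and (i) follows.

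Suppose now that the marginal is not a Dirac mass. If $\ell$ is a finite measure dominated by the L\'evy measure of $\lambda$, we can factor out of $\lambda$ the compound Poisson law with jump measure $\ell$. This shows, for any infinitely divisible $\lambda$, that
\begin{equation}\label{eq:dom}
\text{the L\'evy measure of $\lambda\QQ_s$ dominates $\ell\QQ_s$ on $\R^n\setminus\{0\}$.}
\end{equation}
In the present case we can choose $\ell\neq0$ carried by a compact subset $B$ of $\{x_j>0\}$.

Let $(x,z)\in B$. Under $\QQ_x$, the variable $Z_s$ is distributed as $Z'$ plus the sum of the points of an independent Poisson process, with intensity $\sum_ix_i\nu^i_s$ restricted to $\{|w|>1\}$. The total mass of this intensity and the second moment of $Z'$ are bounded uniformly in $s$ and $(x,z)$. In particular, $|Z'|\leq C$ with probability at least $1/2$. For $k\in\{1,2\}$, we restrict to the event that $|Z'|\leq C$ and that there are exactly $k$ points, all of norm at most $R$. This gives
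\[
\QQ_x\bigl[e^{u\cdot(z+Z_s)}\ind_{\{1<|z+Z_s|\leq kR+C\}}\bigr]\geq c\,T_u(\eta^j_s,R)^k-e^{|u|},
\]
where the last term accounts for $\{|z+Z_s|\leq1\}$. Both claims follow by integrating with respect to $\ell$ and using \eqref{eq:dom}.
\end{proof}

Let $\lambda^0$ be the law of $(X_1,Z_1)$ under $\PP_0$ and, for $i\geq1$, let $\lambda^i$ be its law under $\QQ_{e_i}$. By \eqref{eq:transform} and the flow property of $\psi$,
\begin{equation}\label{eq:step}
\lambda^i\QQ_s=\eta^i_{s+1}\ \text{ for }i\geq1,\qquad\text{and $\lambda^0\QQ_s$ has L\'evy measure }\int_s^{s+1}\nu^0_r\,\ud r.
\end{equation}

\begin{lem}\label{lem:marginal}
Under Assumption \ref{ass}-(i), none of the first $m$ marginals of $\lambda^0$ is $\delta_0$. If $i$ belongs to a self-exciting class, then the $i$-th marginal of $\lambda^i$ is not a Dirac mass.
\end{lem}
\begin{proof}
The first claim follows from $\EE_0[X^j_1]=\sum_k\EE[M^{0,k}_1]\int_0^1(e^{sA})_{kj}\,\ud s\in(0,+\infty]$.

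Let $\cC$ be the class of $i\geq1$, and suppose that $X^i_1$ is deterministic under $\QQ_{e_i}$. Then the martingale $\sum_lX^l_s(e^{(1-s)A})_{li}$, $s\in[0,1]$, is constant. Its weights are non-negative, and they are positive for $l\in\cC$ and $s<1$. The jumps of $X$ are non-negative, and its components have orthogonal continuous martingale parts. Hence, for $l\in\cC$, the process $X^l$ has neither jumps nor a continuous martingale part on $[0,1)$. Since $\QQ_{e_i}[X^k_s]>0$ for $k\in\cC$ and $s>0$, the form of the characteristics shows that $M^{k,l}$ is deterministic for all $k,l\in\cC$. Thus $\cC$ is passive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:limit} and Theorem \ref{thm:id}, the weak LDP follows once we show that $T_u(\nu_t,\eps t)/t\to+\infty$ for every $u\notin\overline U$ and $\eps>0$.

\emph{Step 1: reduction to one class.} Fix $u_0\in U$, with $u_0=0$ in case (c). The map $u\mapsto T_u(\nu_t,\eps t)$ is convex, and it is $O(t)$ at $u_0$. We may therefore replace $u$ by a nearby point of the segment from $u_0$ to $u$. This segment meets each $\partial U_i$ at most once, so we may assume that $u\notin\partial U_i$ for all $i$. Then $u\notin\overline{U_i}$ for at least one $i$. Since reachability partially orders the classes, we can choose $i$, with class $\cC$, such that
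\begin{equation}\label{eq:choice}
u\notin\overline{U_i}\qquad\text{and}\qquad u\in U_j\ \text{ for all }j\in\cJ,
\end{equation}
where $\cJ$ is the set of indices outside $\cC$ that are reachable from $i$. In particular, $\sup_s\cV_i(s,u)=+\infty$.

\emph{Step 2: the class $\cC$ is self-exciting.} Write $T(s,R):=T_u(\eta^i_s,R)$. By Lemmas \ref{lem:transfer} and \ref{lem:marginal} and by \eqref{eq:step}, there are constants $c_0,C_0>0$ such that
\[
T(s+1,2R+C_0)\geq2c_0\,T(s,R)^2-C_0,\qquad\text{for all }s\geq0,\ R\geq1.
\]
By \eqref{eq:kT} and Proposition \ref{prop:limit}, the function $T$ is unbounded. Choose finite $s_0$ and $R_0$ such that $c_0T(s_0,R_0)\geq2$ and $c_0T(s_0,R_0)^2\geq C_0$. Set $R_{l+1}:=2R_l+C_0$ and $a_l:=c_0T(s_0+l,R_l)$. By induction, $a_{l+1}\geq a_l^2$. Hence $a_l\geq2^{2^l}$, while $R_l\leq2^l(R_0+C_0)$.

For $t\geq s_0+l+1$, formulas \eqref{eq:mix} and \eqref{eq:step} and Lemma \ref{lem:transfer}-(i) give
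\[
T_u(\nu_t,R_l+C)\geq T_u\bigl(\lambda^0\QQ_{s_0+l},R_l+C\bigr)\geq c\,2^{2^l}-C.
\]
Choosing $l$ with $\sqrt t\leq2^l<2\sqrt t$, we obtain $T_u(\nu_t,\eps t)\geq c\,2^{\sqrt t}-C$ for all large $t$, as required.

\emph{Step 3: the class $\cC$ is passive.} For $k\in\cC$, let $\widehat L^k$ be obtained from $L^k$ by setting to zero the deterministic components $M^{k,l}$, $l\in\cC$. If $\cC=\{0\}$, we let $\widehat L^0:=L^0$. The process $\widehat L^k$ takes values in $\R^m_+\times\R^n$ and has L\'evy measure $\Pi_k$. Among its first $m$ components, only those in $\cJ$ can be non-zero. Let $\zeta^k_r:=\Law(\widehat L^k_1)\QQ_r$, and define $\theta_r(u)\in\R^{m+n}$ by
\[
\theta_r(u):=(v,u),\qquad v_j:=\cV_j(r,u)\text{ for }j\in\cJ,\qquad v_j:=0\text{ otherwise}.
\]
For $j\in\cJ$, the functions $\cV_j(r,\cdot)$ are bounded near $u$, uniformly in $r$. The upper bound comes from \eqref{eq:choice}, and the lower bound from \eqref{eq:kT}. Applying \eqref{eq:kT} to $\widehat L^k_1$, we get
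\begin{equation}\label{eq:zeta}
\kappa_{\zeta^k_r}(u)=T_{\theta_r(u)}(\Pi_k,\infty)+O(1),\qquad\text{uniformly in }r.
\end{equation}
We claim that
\begin{align}
&\sup_{r\geq0}T_{\theta_r(u)}(\Pi_k,\infty)=+\infty&&\text{for some }k\in\cC,\label{eq:claim1}\\
&T_u(\nu_t,\eps t)\geq c\int_0^{t-2}T_{\theta_r(u)}(\Pi_k,ct)\,\ud r-Ct&&\text{for all }k\in\cC\text{ and large }t.\label{eq:claim2}
\end{align}

If $\cC=\{0\}$, then $\zeta^0_r=\eta^0_r$, and \eqref{eq:claim1} follows from \eqref{eq:zeta}. If $\cC\neq\{0\}$, the Riccati equations for the components in $\cC$ are linear in these components. Their forcing terms are the characteristic exponents of the laws $\zeta^k_r$. Variation of constants and the mixture argument preceding \eqref{eq:mix} give, for $l\in\cC$,
\begin{equation}\label{eq:duhamel}
\cV_l(s,u)=\sum_{k\in\cC}\int_0^s\bigl(e^{(s-r)A}\bigr)_{lk}\,\kappa_{\zeta^k_r}(u)\,\ud r,
\end{equation}
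and the same relation between the L\'evy measures. Under $\QQ_{e_l}$, the component $X^k_s=(e^{sA})_{lk}$ is deterministic for $k\in\cC$. It is integrable over $\R_+$, because $\QQ_{e_l}(E)>0$. Since $\cV_i(\cdot,u)$ is not bounded above, \eqref{eq:claim1} follows from \eqref{eq:zeta} and \eqref{eq:duhamel}.

To prove \eqref{eq:claim2}, we first show that
\begin{equation}\label{eq:up}
T_u(\nu_t,R+C)\geq c\int_0^{t-2}T_u(\zeta^k_r,R)\,\ud r-Ct.
\end{equation}
For $\cC=\{0\}$, this follows from \eqref{eq:mix}. Otherwise, \eqref{eq:mix}, \eqref{eq:step} and Lemma \ref{lem:transfer}-(i) give
\[
T_u(\nu_t,R+C)\geq\int_0^{t-1}T_u(\lambda^0\QQ_s,R+C)\,\ud s\geq c\int_0^{t-1}T_u(\eta^k_s,R)\,\ud s-Ct.
\]
We then obtain \eqref{eq:up} from \eqref{eq:duhamel} for L\'evy measures, since $\int_0^1(e^{sA})_{kk}\,\ud s>0$.

Next, let $w=(x,z)$ be in the support of $\Pi_k$, with $1<|w|\leq R$. Consider the law of $Z_r$ under $\QQ_x$, exponentially tilted by $u$. By Lemma \ref{lem:bound}, its mean and its covariance are $O(|x|)$, uniformly in $r$. Chebyshev's inequality gives
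\[
\QQ_x\bigl[e^{u\cdot(z+Z_r)}\ind_{\{1<|z+Z_r|\leq CR\}}\bigr]\geq\tfrac12e^{\theta_r(u)\cdot w}-e^{|u|}.
\]
By \eqref{eq:dom}, it follows that $T_u(\zeta^k_r,CR)\geq\frac12T_{\theta_r(u)}(\Pi_k,R)-C$. Together with \eqref{eq:up}, this proves \eqref{eq:claim2}.

\emph{Step 4: conclusion for a passive class.} In case (b), property \eqref{eq:claim1} is impossible, because $\theta_r(u)$ is bounded. Thus $\cC$ cannot be passive.

In case (a), alternative (ii) of Definition \ref{def:mon} is excluded by \eqref{eq:domain}, since $u\notin\cD$. Hence $T_{\theta_r(u)}(\Pi_k,R)$ is non-decreasing in both $r$ and $R$. Let $k$ be as in \eqref{eq:claim1}. Given $H>0$, there are finite $r_0$ and $R_0$ such that $T_{\theta_r(u)}(\Pi_k,R)\geq H$ for all $r\geq r_0$ and $R\geq R_0$. By \eqref{eq:claim2}, $\liminf T_u(\nu_t,\eps t)/t\geq cH-C$, and $H$ is arbitrary.

In case (c), choose $\tau\in(0,1)$ such that $\tau u$ also satisfies \eqref{eq:choice}. Let $k$ be given by \eqref{eq:claim1} at the point $\tau u$. By convexity, $\cV(r,\tau u)\leq\tau\cV(r,u)$, and therefore $\sup_rT_{\tau\theta_r(u)}(\Pi_k,\infty)=+\infty$. Let $\Theta:=\{\Lambda_k<+\infty\}$, which is a convex neighborhood of the origin. If all the points $\theta_r(u)$ belonged to $\overline\Theta$, the points $\tau\theta_r(u)$ would stay in a compact subset of the interior of $\Theta$, and this supremum would be finite. By continuity, $\theta_r(u)\notin\overline\Theta$ for all $r$ in some interval of positive length. Then \eqref{eq:regular}, \eqref{eq:claim2} and Fatou's lemma give $T_u(\nu_t,\eps t)/t\to+\infty$. This completes the proof of the weak LDP.

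\emph{Step 5: closed sets.} If $0\in U$, then $Z_t/t$ is exponentially tight and the full LDP follows. Suppose that $n=1$, that $\QQ_x(E)=1$ for all $x$, and that $0\notin U$. Then $0$ is an endpoint of $U$, and by symmetry we may assume that $U\subseteq(0,+\infty)$. By \eqref{eq:hrep} and dominated convergence, $h(0+)=0$. Hence $I$ is non-decreasing and tends to zero at $-\infty$. If a closed set $F$ is unbounded below, the upper bound is trivial. Otherwise it follows from Chernoff's inequality for $\PP_x(Z_t\geq t\min F)$.
\end{proof}

For the processes of \cite{FGS23}, we can also remove the requirement $U\neq\emptyset$. As in that paper, we write $K:=M^0$ and $(M,N):=L^1$, with exponents $\Psi$ and $\Lambda$.

\begin{cor}[Cram\'er's theorem]\label{cor:cramer}
Let $m=n=1$ and $N^0=0$. Suppose that neither $K$ nor $M$ vanishes identically and that $\EE[M_1]\leq0$. Then, for every initial value, $Z_t/t$ satisfies the full LDP with rate function
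\[
I(z)=\sup\bigl\{uz-\Psi(v):u\in\cD,\ \Lambda(v,u)\leq0\bigr\},
\]
where $\cD=\{u\in\R:\Lambda(v,u)\leq0\text{ and }\Psi(v)<+\infty\text{ for some }v\geq0\}$.
\end{cor}
\begin{proof}
The process $M$ is a.s.\ unbounded below, so that $\QQ_x(E)=1$ and Assumption \ref{ass} holds. If $\cD\neq\{0\}$, the result follows from Proposition \ref{prop:mon} and Theorem \ref{thm:main}.

Let $\cD=\{0\}$. Since $\Lambda(v,0)>0$ for $v<0$, we have $I\equiv0$, and only the lower bound requires a proof. We replace $N$ by the two-dimensional L\'evy process
\[
\Bigl(N_t,\ t+\sum_{s\leq t}|\Delta N_s|\ind_{\{|\Delta N_s|>1\}}\Bigr)_{t\geq0},
\]
and mark with a tilde the objects attached to the resulting monotone process. We have $\widetilde\Lambda(0,u,u')\leq0$ for $|u|\leq1$ and $u'$ sufficiently negative. Hence $\widetilde U\neq\emptyset$, and Theorem \ref{thm:main} applies. By projection, $Z_t/t$ satisfies the lower bound with the convex function $f(z):=\inf_{z'}\widetilde I(z,z')\geq0$. The convex conjugate of $f$ is $u\mapsto\bar h(u,0)$, where $\bar h$ is the lower semicontinuous hull of the function equal to $\widetilde h$ on $\widetilde U$ and to $+\infty$ elsewhere.

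Suppose that $\bar h(u,0)<+\infty$. Then there are points $\tilde u_l\in\widetilde U$ converging to $(u,0)$ for which $\Psi(\widetilde\xi(\tilde u_l))$ is bounded above. The interval $\widetilde{\mathcal S}(\tilde u_l)$ meets $\R_+$, so it contains $v_l:=\widetilde\xi(\tilde u_l)^+$. The sequence $\Psi(v_l)$ is bounded, and so is $(v_l)$, because $K\neq0$. By lower semicontinuity, any limit point $v\geq0$ satisfies $\Lambda(v,u)\leq0$ and $\Psi(v)<+\infty$. Thus $u\in\cD$, that is, $u=0$.

Finally, $\bar h(0,0)=-\inf f\leq0$, while \eqref{eq:hrep} and Fatou's lemma give $\bar h(0,0)\geq0$. The biconjugate of $f$ is therefore identically zero, and hence so is the convex function $f$.
\end{proof}

\section{Option pricing applications and examples}\label{sec:ex}

In this section, we first derive the large-maturity smile of martingale models. We then examine some models in which $h$ is not steep, and finally show that condition \eqref{eq:regular} cannot be omitted.

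\subsection{The large-maturity smile}

Consider a martingale model with price process $S:=e^Z$. Let $\sigma_t(z)$ be the Black--Scholes implied volatility of the call option with maturity $t$ and strike $e^{tz}$. We define
\[
J(z):=\sup_{0<u<1}\bigl(uz-h(u)\bigr).
\]
Since $h\leq0$ on $(0,1)$, we have $z^+\leq J(z)\leq I(z)$. The formula below has the form found in \cite{FJ11,JKM13}, and the comparison with Black--Scholes prices in its proof follows those papers.

\begin{thm}\label{thm:smile}
Let $(X,Z)$ be a martingale model satisfying Assumption \ref{ass}, and let $z\in\R$ not be an endpoint of the interval $\{I<+\infty\}$. If $I(z)=+\infty$, then $\sigma_t(z)\to0$. Otherwise,
\begin{equation}\label{eq:smile}
\lim_{t\to+\infty}\sigma_t(z)=\sqrt2\,\Bigl(\sqrt{I(z)+z^-}\pm\sqrt{I(z)-z^+}\Bigr),
\end{equation}
with the plus sign if $J(z)>z^+$ and the minus sign if $J(z)=z^+$.
\end{thm}
\begin{proof}
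Let $q_t:=\EE_x[S_t\wedge e^{tz}]/(1\wedge e^{tz})$ and $p_t:=1-q_t$. Thus $p_t$ is the call price if $z\geq0$, and the put price divided by the strike if $z<0$.

For $u\in(0,1)$ we have $S_t\wedge e^{tz}\leq S_t^ue^{(1-u)tz}$. The upper exponential rate of $\EE_x[S_t\wedge e^{tz}]$ is therefore at most $z-J(z)$. By Theorem \ref{thm:main}, its lower exponential rate is at least $\sup_y(y\wedge z-I(y))$. By Fenchel duality \cite[Theorem 31.1]{Roc70}, this supremum equals $\inf_{0<u<1}(h(u)+(1-u)z)=z-J(z)$. Hence
\begin{equation}\label{eq:q}
\frac1t\log q_t\longrightarrow z^+-J(z).
\end{equation}

Suppose first that $J(z)>z^+$, so that $p_t\to1$. In this case $I(z)=J(z)$. Indeed, if the concave function $\varphi(u):=uz-h(u)$ exceeded $J(z)$ at some $u>1$ in $U$, we would have $1\in U$ and $J(z)=\varphi(1)=z$. If it did so at some $u<0$, we would have $J(z)=\varphi(0)=0$.

Suppose next that $J(z)=z>0$. Then $\varphi(1-)=z$ and, by concavity, $\varphi\leq z$ on $U\cap(-\infty,1]$. The bounds $p_t\leq1$ and $p_t\leq\EE_x[S_t^u]e^{(1-u)tz}$, for $u>1$, thus give $\limsup t^{-1}\log p_t\leq z-I(z)$. Theorem \ref{thm:main} gives $\liminf t^{-1}\log p_t\geq y-I(y)$ for every $y>z$. If $I(z)$ is finite, then $I$ is continuous at $z$. Therefore $t^{-1}\log p_t\to z^+-I(z)$.

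If $z<0$ and $J(z)=0$, the same limit follows in the same way. One uses $p_t\leq\EE_x[S_t^u]e^{-utz}$ for $u<0$, and $\liminf t^{-1}\log p_t\geq-I(y)$ for $y<z$.

In all three cases, with the sign given in the statement,
\begin{equation}\label{eq:ratio}
\frac1t\log\frac{p_t}{q_t}\longrightarrow\pm\bigl(I(z)-z^+\bigr).
\end{equation}
In the Black--Scholes model with volatility $\sigma>0$, the ratio $p_t/q_t$ is strictly increasing in $\sigma$. The limit in \eqref{eq:ratio} then equals $d|d|/2$, where $d:=\sigma/2-|z|/\sigma$. This limit is continuous and strictly increasing in $\sigma$. By comparison, $\sigma_t(z)\to0$ if $I(z)=+\infty$. Otherwise, $\sigma_t(z)$ converges to the solution of $d=\pm\sqrt{2(I(z)-z^+)}$. Since $\sigma=d+\sqrt{d^2+2|z|}$, this is \eqref{eq:smile}.

It remains to consider $z=0$ with $J(0)=0$. Then $h=0$ on $(0,1)$, and so $I(0)=0$ by convexity. By \eqref{eq:q}, $\limsup t^{-1}\log(p_t/q_t)\leq0<\sigma^2/8$ for every $\sigma>0$. Hence $\sigma_t(0)\to0$, in agreement with \eqref{eq:smile}.
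\end{proof}

If $\cD$ is bounded, then $I$ is finite everywhere and \eqref{eq:smile} holds for every $z\in\R$.

\subsection{Stable, tempered stable and Heston models}\label{sec:stable}

Let $m=n=1$, $\Lambda_0(v,u)=\beta v$ with $\beta>0$, and
\[
\Lambda_1(v,u)=\Phi(v)+\rho\sigma uv+\tfrac12(u^2-u).
\]
Here $\Phi$ is a branching mechanism with diffusion coefficient $\sigma$ and $\Phi'(0-)=-b<0$, and $\rho\in[-1,1]$. These are martingale models by \cite[Corollary 4.3]{FGS23}. On $U$ we have $h=\beta\xi$, where $\xi(u)$ is the least zero of $\Lambda_1(\cdot,u)$. In each of the following cases, $h$ is not steep.

\emph{The alpha-Heston model} of \cite{JMSZ21}. Here $\Phi(v)=+\infty$ for $v>0$, so that $\cD=[0,1]$. If $b>\rho\sigma$, then $h(0+)=h(1-)=0$, and implicit differentiation gives
\[
z_0:=h'(0+)=-\frac{\beta}{2b},\qquad z_1:=h'(1-)=\frac{\beta}{2(b-\rho\sigma)}.
\]
Outside $(z_0,z_1)$ we have $I(z)=z^+$, and the limiting implied variance is exactly $2|z|$.

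\emph{Tempered stable branching.} Let $\rho=0$, and let $\Phi$ be finite exactly on $(-\infty,\phi]$, with $\phi>0$ and $\Phi'(\phi-)<0$. This holds for the tempered stable mechanism of \cite[Section 5.2]{FGS23} when $b$ is large enough. Then $\cD=[u_-,u_+]$, where $u_\pm:=\frac12\pm\sqrt{\frac14-2\Phi(\phi)}$. For $z\geq\beta(u_+-\frac12)/|\Phi'(\phi-)|$, we have $I(z)=u_+z-\beta\phi$ and
\[
\lim_{t\to+\infty}\sigma_t(z)=\sqrt2\,\Bigl(\sqrt{u_+z-\beta\phi}-\sqrt{(u_+-1)z-\beta\phi}\Bigr).
\]

\emph{The Heston model with $\rho\sigma>b$}, a regime considered in \cite{JM14}. Here $\sup\cD=1$, although $h$ is finite and analytic near $u=1$, with $h(1)=-2\beta(\rho\sigma-b)/\sigma^2$. For $z>h'(1)$, the rate $I(z)=z-h(1)$ is strictly smaller than $\sup_{u\in\R}(uz-h(u))$. Thus $Z$ does not have the large deviations of the L\'evy process with exponent $h$. Corollary \ref{cor:singular} does not apply in this case, and \eqref{eq:crit} comes from Step 2 of the proof of Theorem \ref{thm:main}.

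\subsection{A two-asset model without a large deviation principle}

Let $y_1:=1$ and $y_{l+1}:=\exp(2y_l^2)$. Let $K$ be a compound Poisson process with L\'evy measure $\sum_le^{-y_l}\delta_{y_l}$, and let $B^1$ and $B^2$ be Brownian motions, the three processes being independent. With $b_1:=1$ and $b_2:=1/24$, consider
\begin{equation}\label{eq:counter}
\ud X^i_t=-b_iX^i_t\,\ud t+\ud K_t,\qquad Z^i_t=B^i_{Y^i_t}-\tfrac12Y^i_t,\qquad i=1,2.
\end{equation}
Each $e^{Z^i}$ is a martingale. By Remark \ref{rem:ass}, this process satisfies all the hypotheses of case (c) of Theorem \ref{thm:main} other than \eqref{eq:regular}.

\begin{prop}\label{prop:counter}
In the model \eqref{eq:counter}, each of $Z^1_t/t$ and $Z^2_t/t$ satisfies the full LDP, but the pair $Z_t/t$ satisfies no weak LDP.
\end{prop}
\begin{proof}
The first claim follows from Corollary \ref{cor:cramer}.

Let $\theta=(v,u)$ with $v_1+v_2>1$, and let $c>0$. For large $l$, we have $T_\theta(\Pi_0,cy_l^2)\geq e^{(v_1+v_2-1)y_l}$. Hence $T_\theta(\Pi_0,ct)/t\to+\infty$ along the sequence $t=y_l^2$. This is the only consequence of \eqref{eq:regular} used in the proof of Theorem \ref{thm:main}. The weak LDP with rate function $I$ therefore holds along this sequence. Rate functions are unique, so by Theorem \ref{thm:id} it suffices to show that \eqref{eq:crit} fails.

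We have $\cV_i(s,u)=(u_i^2-u_i)(1-e^{-b_is})/(2b_i)$. For $u=(3,\frac12)$, this gives
\[
W(s):=\cV_1(s,u)+\cV_2(s,u)=3\bigl(e^{-s/24}-e^{-s}\bigr).
\]
Since $W(1)>1$, the function $\cV_0(1,\cdot)$ is infinite near $u$, so that $u\notin\overline U$. On the other hand, $W\leq3$ everywhere and $W(s)\leq\frac12$ for $s\geq48$. Under $\QQ_x$ the process $Z$ is Gaussian. By \eqref{eq:mix}, away from the origin,
\[
\nu_t=\sum_je^{-y_j}\int_0^t\QQ_{(y_j,y_j)}(Z_s\in\cdot\,)\,\ud s .
\]
Splitting the sum at $j=l$, we obtain
\[
T_u(\nu_t,t)\leq48\,l\,e^{2y_l}+t\sum_{j\leq l}e^{-y_j/2}+t\,e^{|u|t}\sum_{j>l}e^{-y_j}.
\]
Along the sequence $t=\exp(y_l^2)=\sqrt{y_{l+1}}$, the right-hand side is $O(t)$. Thus \eqref{eq:crit} fails.
\end{proof}

\end{document}
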